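\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{fed}{Definition}[section]
\newtheorem{teo}[fed]{Theorem}
\newtheorem{lem}[fed]{Lemma}
\newtheorem{cor}[fed]{Corollary}
\newtheorem{pro}[fed]{Proposition}
\newtheorem{rem}[fed]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Hy{\mathbb H}
\def\La{\Lambda}
\def\la{\lambda}
\def\W{\Omega}
\def\eps{\varepsilon}
\def\cD{\mathcal D}
\def\cT{\mathcal T}
\def\cK{\mathcal K}
\def\cB{\mathcal B}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Universal sampling in commutative spaces]{Hyperbolic lattices and universal stable sampling and interpolation in commutative spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 94A20, 43A85; Secondary 42C15, 22E40}
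\keywords{Universal sampling and interpolation, hyperbolic lattices, Gelfand pairs, Paley--Wiener spaces, Landau's density conditions}

\begin{abstract}
We show that lattices in real hyperbolic space have a universality property which is impossible on the line. Given $T,\eta>0$, an orbit of a sufficiently deep congruence lattice, of density $D$, is a stable sampling set for the Paley--Wiener space of \emph{every Borel set} $\W\subseteq[0,T]$ with Plancherel measure $\mu(\W)\le(1-\eta)D$. It is a stable interpolation set whenever $\mu(\W)\ge(1+\eta)D$. The constants depend on $\W$ only through its measure, and up to a small error they are the Marchenko--Pastur edges $(\sqrt D\pm\sqrt{\mu(\W)})^2$. We also prove that universal sets for compact spectra, with no loss at the critical density, exist for every density in all symmetric spaces of noncompact type, in the Heisenberg groups, and more generally in every noncompact commutative space with a linear cocompact lattice.
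\end{abstract}

\maketitle

\section{Introduction}

A set of points is called universal when its density alone decides which spaces of band limited functions it samples and which ones it interpolates. In $\R^d$ lattices are not universal, because of aliasing, and one turns to quasicrystals. Even quasicrystals need a topological assumption on the spectrum. In this paper we study universality beyond abelian groups, and we find that both features of the Euclidean theory change in negative curvature.

\subsection*{Universal sets and Fourier analysis}

Let $PW_\W$ be the space of square integrable functions with spectrum in $\W$. A uniformly discrete set $\La$ is a \textbf{stable sampling set} for $PW_\W$ if $\|f|_\La\|_{\ell^2}\asymp\|f\|_2$ on $PW_\W$. It is a \textbf{stable interpolation set} if the restriction $f\mapsto f|_\La$ maps $PW_\W$ onto $\ell^2(\La)$. In $\R^d$, Landau \cite{Landau} proved that sampling forces the lower density of $\La$ to be at least $|\W|$, and that interpolation forces the upper density to be at most $|\W|$. When $\W$ is an interval the strict inequalities are also sufficient (see \cite{Beurling}). Olevskii and Ulanovskii \cite{OU} discovered sets for which this remains true for general compact spectra, and Matei and Meyer gave the following examples.

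\begin{teo}[\cite{MM}]\label{MMthm}
A simple quasicrystal in $\R^d$ of density $D$ is a stable sampling set for $PW_\W$ for all compact $\W$ with $|\W|<D$. It is a stable interpolation set for all compact Riemann integrable $\W$ with $|\W|>D$.
\end{teo}

Compactness is essential here. It is shown in \cite{OU} that no uniformly discrete subset of $\R$ with a uniform density is a stable sampling set for all bounded measurable spectra of small measure. For measurable spectra one only has universal \emph{uniqueness} sets \cite{OU,BFLT}, or stable sets that depend on the spectrum \cite{NOU,BV1,BV2}.

Landau's conditions were extended to locally compact abelian groups in \cite{GKS}. Agora, Antezana, Cabrelli and Matei \cite{AACM} studied which of these groups contain quasicrystals, and extended Theorem \ref{MMthm} to those with simple quasicrystals. Their work is the starting point of ours.

\subsection*{Commutative space setting and main results}

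Fourier analysis with a scalar spectrum extends from abelian groups to \textbf{commutative spaces} $X=G/K$, those for which $(G,K)$ is a Gelfand pair. Spectra are then subsets of the support $\Sigma$ of the Plancherel measure $\mu$ (see Section \ref{prelim}). Sufficiently dense sets are known to be sampling sets in such spaces \cite{Pesenson,FP,CO}, but these results do not give the critical density. Necessary conditions of Landau type for unimodular groups are due to Enstad and Raum \cite{ER}. The constructions near the critical density of Bownik and van Velthoven \cite{BV1,BV2} treat one space at a time, and they assume a doubling condition which excludes hyperbolic geometry. Seip's sharp theorems in the hyperbolic plane \cite{Seip} concern holomorphic functions.

Consider first the real hyperbolic space $\Hy^n$, $n\ge 2$. Here $\Sigma=[0,\infty)$, and $PW_\W$ is the spectral subspace of $(-\Delta-(n-1)^2/4)^{1/2}$ associated to $\W$. Let $\cK_\W$ be its reproducing kernel. The \textbf{systole} of a compact hyperbolic manifold is the length of its shortest closed geodesic, and $\la_1$ denotes the first nonzero eigenvalue of $-\Delta$. Our main result is the following.

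\begin{teo}\label{main}
Given $n\ge2$, $T,\sigma>0$ and $0<\eta<1$, there is a constant $C_0$ with the following property. Let $\Gamma$ be a torsion free cocompact lattice of isometries of $\Hy^n$ such that $M=\Gamma\backslash\Hy^n$ satisfies
\begin{equation}\label{hyp}
\la_1(M)\ge\sigma\qquad\text{and}\qquad \operatorname{systole}(M)\ge C_0+8\log\log(3+\vol M).
\end{equation}
Let $\La$ be any orbit of $\Gamma$ and let $D=1/\vol M$ be its density. Then, for every Borel set $\W\subseteq[0,T]$, every $f\in PW_\W$ of norm one and every $c\in\ell^2(\La)$ of norm one,
\begin{equation}\label{S}
(1-\eta)\sqrt D-(1+\eta)\sqrt{\mu(\W)}\le\|f|_\La\|_{\ell^2}\le(1+\eta)\big(\sqrt D+\sqrt{\mu(\W)}\,\big)
\end{equation}
and
\begin{equation}\label{I}
\Big\|\sum_{z\in\La}c_z\,\cK_\W(\cdot,z)\Big\|_2\ge(1-\eta)\sqrt{\mu(\W)}-(1+\eta)\sqrt D .
\end{equation}
\end{teo}

Thus $\La$ is a stable sampling set for \emph{all} Borel sets $\W\subseteq[0,T]$ with $\mu(\W)<\big(\frac{1-\eta}{1+\eta}\big)^2D$, and a stable interpolation set for \emph{all} those with $\mu(\W)>\big(\frac{1+\eta}{1-\eta}\big)^2D$. The critical value $D$ cannot be improved (Proposition \ref{landau}). For $\eta=0$ the bounds would be the extreme singular values of a large rectangular matrix with independent entries, although nothing is random here.

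Condition \eqref{hyp} holds, with $\sigma=\sigma(n)$, for all but finitely many principal congruence subgroups of a cocompact arithmetic lattice defined by a quadratic form. Indeed, these have a uniform spectral gap (by the theorems of Selberg and Jacquet--Langlands if $n=2$, and by \cite{BS} if $n\ge3$), and their systole is at least a constant times $\log\vol M$ \cite{BuS,Murillo}. Note that \eqref{hyp} makes $D$ small. However, an orbit of any torsion free cocompact lattice samples all Borel sets $\W\subseteq[0,T]$ of sufficiently small measure (Remark \ref{every}).

Our second result removes the loss $\eta$ and the restriction on the density, for the classical classes of spectra. It applies to every symmetric space of noncompact type, to the Heisenberg groups and to $\R^d$. Limit periodic sets and their density are introduced in Definition \ref{lp}.

\begin{teo}\label{exist}
Let $X=G/K$ be a noncompact commutative space, where $G$ is a connected Lie group having a cocompact lattice isomorphic to a linear group. For every $D>0$ there is a limit periodic set $\La\subset X$ of density $D$ such that, for every relatively compact Borel set $\W\subseteq\Sigma$:
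\begin{itemize}
\item[(i)] if $\mu(\overline\W)<D$, then $\La$ is a stable sampling set for $PW_\W$;
\item[(ii)] if $\mu(\operatorname{Int}\W)>D$, then $\La$ is a stable interpolation set for $PW_\W$.
\end{itemize}
If $D$ is the density of a periodic set, then $\La$ can be taken to be an arbitrarily small displacement of that set.
\end{teo}

The two theorems can be combined.

\begin{cor}\label{both}
Given $n\ge2$ and $T,\eta>0$, there is a limit periodic set $\La\subset\Hy^n$, of some density $D>0$, which satisfies {\rm(i)} and {\rm(ii)} and has the following further property. For all Borel sets $\W\subseteq[0,T]$, it is a stable sampling set if $\mu(\W)\le(1-\eta)D$ and a stable interpolation set if $\mu(\W)\ge(1+\eta)D$, with constants independent of $\W$.
\end{cor}

We do not know whether a single set can reach $\eta=0$ for all Borel spectra, and we do not treat unbounded spectra.

\subsection*{Paper guideline}

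Section \ref{prelim} fixes the notation and contains the necessary density conditions. Theorem \ref{main} is proved in Section \ref{hyperbolic}, by splitting each band limited function along a family of horospheres. Theorem \ref{exist} and Corollary \ref{both} are proved in Section \ref{universal}. There, the cut and project duality of \cite{MM,AACM} is replaced by a periodic form of the Marcus--Spielman--Srivastava theorem, whose proof is left to Appendix \ref{app}.

\section{Preliminaries on commutative spaces}\label{prelim}

\subsection{Basic definitions and notation}

Let $X=G/K$ be as in Theorem \ref{exist}, with $K$ compact. We fix an invariant Riemannian metric, which is real analytic, with distance $d$, volume $dv$ and Laplacian $\Delta$. We refer to \cite{Wolf,Helgason} for the following facts.

The Plancherel measure $\mu$ is a Radon measure whose support $\Sigma$ is a locally compact, second countable space of spherical functions. A bounded Borel function $b$ on $\Sigma$ acts on $L^2(X)$ as a $G$-invariant multiplier, which we also denote by $b$. Convolution by $\phi\in C_c^\infty(K\backslash G/K)$ is the multiplier given by the spherical transform $\widehat\phi$, and these transforms are dense in $C_0(\Sigma)$. The Laplacian is the multiplier of a continuous function.

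By a \textbf{spectrum} we mean a relatively compact Borel set $\W\subseteq\Sigma$. Its indicator function defines a projection $P_\W$, whose range is the \textbf{Paley--Wiener space} $PW_\W$. This space consists of smooth functions, $\Delta$ is bounded on it, and its reproducing kernel satisfies $\cK_\W(z,z)=\mu(\W)$.

A set is \textbf{$r$-separated} if its points are at mutual distance at least $r$, and \textbf{uniformly discrete} if this holds for some $r>0$. An \textbf{$\eps$-displacement} of $\La$ is the image of an injective map on $\La$ which moves each point by at most $\eps$. We write $R_\La f=f|_\La$.

\begin{lem}\label{stab}
Let $b\in C_c(\Sigma)$ and let $\La$ be $r$-separated. Then $R_\La b:L^2(X)\to\ell^2(\La)$ is bounded. If $\La'$ is an $\eps$-displacement of $\La$, with $\eps\le1$, then $\|R_{\La'}b-R_\La b\|\le C\eps$, where $C$ depends only on $X$, $b$ and $r$.
\end{lem}

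\begin{proof}
Using an approximate identity, choose $\phi\in C_c^\infty(K\backslash G/K)$ such that $\widehat\phi$ does not vanish on $\supp b$. Then $b=\widehat\phi\,b'$ with $b'\in C_c(\Sigma)$. Both claims follow from Schur's test, applied to the kernels of $R_\La\widehat\phi$ and $R_{\La'}\widehat\phi-R_\La\widehat\phi$.
\end{proof}

In particular, stable sampling and stable interpolation for a given spectrum survive sufficiently small displacements.

\subsection{Periodic sets and operators}

Fix a cocompact lattice $\Gamma_0\subset G$ isomorphic to a linear group. (For symmetric spaces of noncompact type it exists by \cite{Borel}.) It is infinite and finitely generated. By Selberg's lemma we may assume that it is torsion free, so that it acts freely on $X$. It is residually finite by Malcev's theorem, and it has property A by \cite{GHW}.

A \textbf{period} is a subgroup $\Gamma\subseteq\Gamma_0$ of finite index. There are periods of arbitrarily large covolume $v_\Gamma=\vol(\Gamma\backslash X)$. A \textbf{periodic set} $\La$ is the union of finitely many orbits of a period $\Gamma$. If there are $q$ orbits, its density is $\cD(\La)=q/v_\Gamma$. A displacement is periodic if it commutes with some period.

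We consider operators between the spaces $L^2(X)$ and $\ell^2(I)$, where $I$ is a periodic set whose points may be repeated finitely many times. Such an operator is \textbf{local} if it is bounded, commutes with $\Gamma$, and enlarges supports by a bounded distance. It is \textbf{almost local} if it is a norm limit of local operators. Almost local operators are closed under sums, products, adjoints and continuous functional calculus, and they remain almost local when $\Gamma$ is replaced by a smaller period. The multipliers $b\in C_c(\Sigma)$ are almost local, and so are the operators $R_\La b$ with $\La$ periodic, by the proof of Lemma \ref{stab}.

If $A\ge0$ commutes with $\Gamma$, its $\Gamma$-trace $\tau(A)$ is the trace of the compression of $A$ to a fundamental domain. It satisfies $\tau(B^*B)=\tau(BB^*)$. The dimension $\dim_\Gamma$ of a closed invariant subspace is the $\Gamma$-trace of its projection. It is additive, and it is preserved by bounded equivariant injections with dense range (see \cite{Luck}). We have
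\[
\dim_\Gamma PW_\W=\mu(\W)\,v_\Gamma,\qquad\dim_\Gamma\ell^2(\La)=\cD(\La)\,v_\Gamma .
\]

\subsection{Densities}

\begin{fed}\label{lp}
A uniformly discrete set $\La$ is \textbf{limit periodic of density $D$} if for every $\eps>0$ there are periodic sets $\La^-\subseteq\La^+$, with densities within $\eps$ of $D$, such that $\La$ is an $\eps$-displacement of a set lying between $\La^-$ and $\La^+$.
\end{fed}

The number $D$ is determined by $\La$. Indeed, given two such pairs with $\eps$ small, we get a periodic injection of the smaller set of one pair into the larger set of the other by choosing nearby points. In $\R^d$, the number $D$ is the usual uniform density. The next proposition is the elementary case of the necessary conditions of \cite{ER}.

\begin{pro}\label{landau}
Let $\La$ be limit periodic of density $D$ and let $\W$ be a spectrum. If $\La$ is a stable sampling set for $PW_\W$, then $\mu(\W)\le D$. If it is a stable interpolation set, then $\mu(\W)\ge D$.
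\end{pro}

\begin{proof}
In the first case Lemma \ref{stab} shows that, for small $\eps$, the equivariant map $R_{\La^+}$ is injective on $PW_\W$. Comparing dimensions gives $\mu(\W)\le\cD(\La^+)\le D+\eps$. In the second case $R_{\La^-}$ is onto, and so $\mu(\W)\ge D-\eps$.
\end{proof}

\section{Hyperbolic lattices and measurable spectra}\label{hyperbolic}

\subsection{Initial comments}

Put $m=n-1$ and $\rho=m/2$. We write the points of $\Hy^n$ as $z=(x,t)\in\R^m\times\R$, where $e^t$ is the height in the upper half-space. Then
\[
dv=e^{-mt}dx\,dt,\qquad\Delta=\partial_t^2-m\partial_t+e^{2t}\Delta_x,
\]
\begin{equation}\label{dist}
\cosh d(z,z')=\cosh(t-t')+\tfrac12e^{-t-t'}|x-x'|^2 .
\end{equation}
The maps $(x,t)\mapsto(e^ax+x_0,t+a)$ are isometries. In this section, unless we say otherwise, $C$ denotes constants depending only on $n$ and $T$.

Fix a smooth radial function $0\le\chi\le1$ on $\R^m$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For an integer $L\ge1$, let $\Pi_L$ be the operator which multiplies the Fourier transform in $x$ by $\chi(e^{L+t}\xi)$, and let $Q_L=I-\Pi_L$. Both are self-adjoint contractions of $L^2(\Hy^n)$. The function $\Pi_Lf$ is an average of $f$ over pieces of horospheres of size $e^L$.

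We will split
\begin{equation}\label{split}
R_\La P_\W=R_\La\Pi_LP_\W+R_\La Q_LP_\W .
\end{equation}
Since $\La$ is equidistributed along horospheres, the first term is close to $\sqrt D$ times an isometry of $PW_\W$ when $\mu(\W)\le D$. The adjoint of the second term is close to $\sqrt{\mu(\W)}$ times an isometry of $\ell^2(\La)$. This second fact is proved one frequency at a time, and that is why the structure of $\W$ plays no role. The splitting is similar in spirit to the one behind Haagerup's inequality on free groups \cite{Haagerup}.

For $\ell>0$ and $0<h\le1$, the \textbf{$(\ell,h)$-boxes} are the sets
\[
\{(x,t):\ jh\le t<(j+1)h,\ \ x\in\ell e^{jh}(p+[0,1)^m)\},\qquad j\in\Z,\ p\in\Z^m .
\]
They partition $\Hy^n$ and have the same volume $V=\ell^m(1-e^{-mh})/m$. We say that $\La$ is \textbf{$(\ell,\delta)$-equidistributed with density $D$} if each $(\ell,\delta)$-box contains between $(1-\delta)DV$ and $(1+\delta)DV$ points of $\La$. The analytic part of Theorem \ref{main} does not use any group structure.

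\begin{pro}\label{geom}
Given $n$, $T$ and $0<\eta<1$, there are $\delta,\eps\in(0,1)$ with the following property. If $\La\subset\Hy^n$ is $r$-separated and $(\ell,\delta)$-equidistributed with density $D$, where $\ell\ge3$ and
\begin{equation}\label{small}
(\log\ell)^4\,(D+e^{-\rho r})\le\eps,
\end{equation}
then \eqref{S} and \eqref{I} hold for every Borel set $\W\subseteq[0,T]$.
\end{pro}

\subsection{Proof of Proposition \ref{geom}}

We need four lemmas. For a smooth function $g$, put
\[
|g|_{\ell,h}=\sum\big\|(\ell e^t)^{|\alpha|}h^i\,\partial_x^\alpha\partial_t^ig\big\|_2,
\]
where the sum is over $(\alpha,i)\in\{0,1\}^m\times\{0,1\}$ different from zero.

\begin{lem}\label{boxes}
Let $g\in L^2(\Hy^n)$ be smooth.
\begin{itemize}
\item[(a)] If each $(\ell,h)$-box contains at most $N$ points of $\La$, then
\[
\|R_\La g\|\le C(N/V)^{1/2}\big(\|g\|_2+|g|_{\ell,h}\big).
\]
\item[(b)] If $\La$ is $(\ell,\delta)$-equidistributed with density $D$, then
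\[
\big|\,\|R_\La g\|-\sqrt D\,\|g\|_2\big|\le\sqrt D\,\big(\delta\|g\|_2+C|g|_{\ell,\delta}\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
On the unit cube of $\R^{m+1}$, the oscillation of a smooth function $u$ is at most $C\sum\|\partial^\beta u\|_{L^2}$, summed over $\beta\in\{0,1\}^{m+1}\setminus\{0\}$. Inside a box, $e^t$ varies by a factor of at most $e$. Rescaling and adding over the boxes $\cB$, we get
\[
V\sum_{\cB}(\osc_{\cB}g)^2\le C|g|_{\ell,h}^2 .
\]
Let $\tilde g$ be the function equal on each box to the mean of $g$ on that box. Then $\|\tilde g\|_2\le\|g\|_2$ and
\[
\|g-\tilde g\|_2\le C|g|_{\ell,h},\qquad\|R_\La(g-\tilde g)\|\le C(N/V)^{1/2}|g|_{\ell,h}.
\]
In case (a) we have $\|R_\La\tilde g\|^2\le(N/V)\|\tilde g\|_2^2$. In case (b) we can take $N=2DV$, and $\|R_\La\tilde g\|^2$ lies between $(1-\delta)D\|\tilde g\|^2_2$ and $(1+\delta)D\|\tilde g\|_2^2$. Both claims follow.
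\end{proof}

The next lemma deals with the first term of \eqref{split}.

\begin{lem}\label{far}
Let $\La$ be $(\ell,\delta)$-equidistributed with density $D$, and let $e^L\ge\ell/\delta$. Then, for every $f\in PW_{[0,T]}$,
\[
\big|\,\|R_\La\Pi_Lf\|-\sqrt D\,\|\Pi_Lf\|_2\big|\le C\delta\sqrt D\,\|f\|_2 .
\]
\end{lem}

\begin{proof}
We have $\|\partial_tf\|_2^2\le\langle-\Delta f,f\rangle\le(\rho^2+T^2)\|f\|_2^2$. The commutator of $\partial_t$ and $\Pi_L$ has the bounded symbol $\zeta\cdot\nabla\chi(\zeta)$, where $\zeta=e^{L+t}\xi$. On the support of this symbol and of $\chi(\zeta)$ we have $\ell e^t|\xi|\le2\ell e^{-L}\le2\delta$. So every term of $|\Pi_Lf|_{\ell,\delta}$ is at most $C\delta\|f\|_2$, and Lemma \ref{boxes}(b) applies.
\end{proof}

For the second term we use the boundary representation of the spherical functions. Given a radial function $k\in L^2(\R^m)$ and $z=(x,t)$, put
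\[
k_z(u)=e^{-\rho t}k\big(e^{-t}(x-u)\big),\qquad W_kF(z)=\int_{\R^m}k_z(u)F(u)\,du .
\]
The Fourier transform of $W_kF$ in $x$ is $e^{\rho t}\widehat k(e^t\xi)\widehat F(\xi)$. Regarding $\widehat k$ as a function of $s=|\xi|$, Plancherel's theorem gives
\begin{equation}\label{cald}
\|W_kF\|_{L^2(\Hy^n)}^2=\|F\|_{L^2(\R^m)}^2\int_0^\infty|\widehat k(s)|^2\,\frac{ds}s .
\end{equation}
Let $k_\la(u)=c_m(1+|u|^2)^{-\rho-i\la}$, where $c_m$ is chosen so that $\|k_\la\|_2=1$. Then $e^{-i\la t}k_{\la,z}$ is a complex power of the Poisson kernel. Harish-Chandra's formula for the spherical functions and the inversion formula \cite{Helgason} give
\begin{equation}\label{kernel}
\cK_\W(z,z')=\int_\W\big\langle e^{-i\la t}k_{\la,z},\,e^{-i\la t'}k_{\la,z'}\big\rangle\,d\mu(\la).
\end{equation}
Up to a constant depending on $m$,
\[
\widehat k_\la(s)=\frac{(s/2)^{i\la}K_{i\la}(s)}{\Gamma(\rho+i\la)},\qquad K_{i\la}(s)=\int_0^\infty e^{-s\cosh y}\cos(\la y)\,dy .
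\]
Differentiating under the integral sign we obtain $|(s\partial_s)^jK_{i\la}(s)|\le C_jK_0(s/2)$. Hence
\begin{equation}\label{bessel}
|(s\partial_s)^j\widehat k_\la(s)|\le C_j\,(1+|\log s|)\,e^{-s/2},\qquad\la\in[0,T],\ j\ge0 .
\end{equation}
Define $k_\la^L$ by $\widehat{k_\la^L}(\xi)=(1-\chi(e^L\xi))\widehat k_\la(\xi)$.

\begin{lem}\label{functional}
Let $\W\subseteq[0,T]$ be a Borel set and let $\nu$ be a compactly supported complex measure on $\Hy^n$. The functional $f\mapsto\int Q_Lf\,d\nu$ on $PW_\W$ has squared norm
\begin{equation}\label{freq}
\int_\W\Big\|\int e^{-i\la t}k^L_{\la,z}\,d\nu(z)\Big\|_{L^2(\R^m)}^2d\mu(\la).
\end{equation}
Moreover, $\|Q_LP_\W\|^2\le CL^3\mu(\W)$.
\end{lem}

\begin{proof}
By \eqref{kernel}, for any finite measure $\nu'$ the functional $f\mapsto\int f\,d\nu'$ has squared norm $\int_\W\|\int e^{-i\la t}k_{\la,z}\,d\nu'\|^2d\mu$. Now $Q_Lf(z)$ is the integral of $f$ against a finite measure, of total variation independent of $z$, carried by the horosphere $t=\text{const}$ through $z$. The integral of $z'\mapsto k_{\la,z'}$ against this measure is $k^L_{\la,z}$. This proves \eqref{freq}.

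Take now $d\nu=g\,dv$ with $g\in C_c(\Hy^n)$. The inner integral in \eqref{freq} is the transpose of $W_{k_\la^L}$ applied to $e^{-i\la t}g$. By \eqref{cald} and \eqref{bessel}, its squared norm is at most
\[
C\|g\|_2^2\int_{e^{-L}}^\infty(1+|\log s|)^2e^{-s}\,\frac{ds}s\le CL^3\|g\|_2^2 .\qedhere
\]
\end{proof}

The last lemma says that, for each fixed frequency, the vectors $k^L_{\la,z}$ are almost orthonormal.

\begin{lem}\label{near}
Given $\eta>0$, there are $L_0$ and $C_1$, depending only on $n$, $T$ and $\eta$, with the following property. If $L\ge L_0$, $\la\in[0,T]$, and $\La$ is $r$-separated with $r\ge2$, then for every finitely supported sequence $c$,
\[
\Big|\,\Big\|\sum_{z\in\La}c_zk^L_{\la,z}\Big\|_2-\|c\|\,\Big|\le\Big(\frac\eta2+C_1L^2e^{-\rho r/2}\Big)\|c\| .
\]
\end{lem}

\begin{proof}
For an integer $L_0\geq 1$ to be chosen, write
\[
k^L_\la=\kappa+\sum_{j=L_0}^{L-1}\kappa_j,\qquad\kappa=k_\la^{L_0},\qquad\widehat\kappa_j(\xi)=\big(\chi(e^j\xi)-\chi(e^{j+1}\xi)\big)\widehat k_\la(\xi).
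\]

We begin with the terms $\kappa_j$. The function $\widehat\kappa_j$ is supported in $e^{-j-1}\le s\le2e^{-j}$. By \eqref{bessel}, both $\widehat\kappa_j$ and $s\partial_s\widehat\kappa_j$ are bounded by $Cj$. On the Fourier side, $\partial_t$ replaces $\widehat\kappa_j$ by $(\rho+s\partial_s)\widehat\kappa_j$, and $e^{j+t}\partial_{x_i}$ multiplies by a function bounded by $2$ on the support. As in \eqref{cald}, it follows that $g=W_{\kappa_j}F$ satisfies
\[
\|g\|_2+|g|_{e^j,1}\le Cj\|F\|_2 .
\]
By \eqref{dist}, two points of $\La$ in a layer $t_0\le t<t_0+1$ satisfy $|x-x'|\ge C^{-1}e^{t_0+r/2}$. So an $(e^j,1)$-box contains at most $C(1+e^{m(j-r/2)})$ points of $\La$, while its volume is comparable to $e^{mj}$. Lemma \ref{boxes}(a) gives
\[
\|R_\La W_{\kappa_j}\|\le Cj\,(e^{-\rho j}+e^{-\rho r/2}).
\]
The map $c\mapsto\sum c_z\kappa_{j,z}$ is the transpose of $R_\La W_{\kappa_j}$. Therefore the terms $\kappa_j$ contribute at most
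\[
C\big(L_0e^{-\rho L_0}+L^2e^{-\rho r/2}\big)\|c\| .
\]
We fix $L_0$ so large that $CL_0e^{-\rho L_0}\le\eta/4$ and $|\,\|\kappa\|_2-1|\le\eta/4$ for all $\la\in[0,T]$. This is possible by \eqref{bessel}.

It remains to consider $\kappa$. Its Fourier transform is a Schwartz function, with seminorms bounded uniformly in $\la\in[0,T]$, and it vanishes for $|\xi|\le e^{-L_0}$. We claim that
\begin{equation}\label{decay}
|\langle\kappa_z,\kappa_{z'}\rangle|\le C'e^{-2m\,d(z,z')},
\end{equation}
with $C'$ depending on $n$, $T$ and $L_0$. By invariance and symmetry we may take $z'=(0,0)$ and $t\le0$. The inner product is then a constant times the Fourier transform at $x$ of $e^{\rho t}\widehat\kappa(e^t\xi)\overline{\widehat\kappa(\xi)}$. This function vanishes for $|\xi|\le e^{-L_0-t}$, so each of its derivatives has $L^1$ norm $O(e^{2mt})$. Hence the inner product is $O(e^{2mt}(1+|x|^2)^{-2m})$. Since $e^{d(z,z')}\le2e^{-t}(1+|x|^2)$ by \eqref{dist}, the claim follows.

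A ball of radius $R$ contains at most $Ce^{mR}$ points of $\La$. By \eqref{decay} and Schur's test, the Gram matrix of $\{\kappa_z\}_{z\in\La}$ differs from $\|\kappa\|_2^2I$ by at most $CC'e^{-mr}$ in norm. This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geom}]
Choose $\delta$ so that $C\delta\le\eta/2$ in Lemma \ref{far}. Let $L$ be the larger of $L_0$ and $\lceil\log(\ell/\delta)\rceil$. Then $L\le C_2\log\ell$, with $C_2$ depending only on $n$, $T$ and $\eta$. If $\eps$ is small enough, \eqref{small} implies
\[
r\ge2,\qquad C_1L^2e^{-\rho r/2}\le\eta/2,\qquad CL^3D\le\eta^2/4,
\]
where $C$ is the constant of Lemma \ref{functional}.

Write $A=R_\La\Pi_LP_\W$ and $B=R_\La Q_LP_\W$. Apply \eqref{freq} to $\nu=\sum\overline{c_z}\,\delta_z$, and Lemma \ref{near} to the coefficients $\overline{c_z}e^{-i\la t}$ for each $\la\in\W$. We get
\begin{equation}\label{Bstar}
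(1-\eta)\sqrt{\mu(\W)}\,\|c\|\le\|B^*c\|\le(1+\eta)\sqrt{\mu(\W)}\,\|c\| .
\end{equation}
By Lemma \ref{far}, $\|A\|\le(1+\eta)\sqrt D$. Since $R_\La P_\W=A+B$, the triangle inequality gives \eqref{I} and the upper bound in \eqref{S}.

The lower bound in \eqref{S} is trivial unless $\mu(\W)\le D$. In that case Lemma \ref{functional} gives $\|Q_LP_\W\|\le\eta/2$. So, for $f\in PW_\W$ of norm one, $\|\Pi_Lf\|_2\ge1-\eta/2$, and Lemma \ref{far} yields $\|Af\|\ge(1-\eta)\sqrt D$. Finally, $\|Bf\|\le(1+\eta)\sqrt{\mu(\W)}$ by \eqref{Bstar}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We have to show that lattice orbits are equidistributed at a scale $\ell$ which is polynomial in the covolume. Effective equidistribution of horospheres is classical. We include a proof, by the differential equation method of Burger \cite{Burger}, because we need uniformity in the lattice.

\begin{lem}\label{equi}
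Given $n$, $\sigma$ and $0<\delta<1$, there are $C_3\ge e^2$ and $a>0$ with the following property. If $M=\Gamma\backslash\Hy^n$ is a compact manifold of volume $v$, with systole at least $2$ and $\la_1(M)\ge\sigma$, then every orbit $\Gamma o$ is $(\ell,\delta)$-equidistributed with density $1/v$ for $\ell=C_3(3+v)^a$.
\end{lem}

\begin{proof}
In this proof the constants depend on $n$, $\sigma$ and $\delta$. The hypotheses are invariant under conjugation of $\Gamma$. So it is enough to consider the box $[0,1)^m\times[t_0,t_0+\delta)$, where $t_0=-\log\ell$. Its indicator function lies between two functions of the form $F(x,t)=\alpha(x)\beta(t-t_0)$ whose integrals differ from $V$ by at most $\delta V/2$. Here $\alpha$ and $\beta$ are smooth, compactly supported and independent of $\ell$, and $\supp\beta\subset[-1,2]$.

Let $u_j$ be a real orthonormal basis of $L^2(M)$, with $-\Delta u_j=E_ju_j$ and $u_0$ constant. Expanding the periodization of $F$ we obtain
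\begin{equation}\label{pretrace}
\sum_{\gamma\in\Gamma}F(\gamma o)=\frac1v\int F\,dv+\sum_{j\ge1}u_j(o)\int Fu_j\,dv .
\end{equation}
Open balls of radius $1$ embed in $M$. By local elliptic regularity, a linear combination $u$ of eigenfunctions with eigenvalues at most $E$ satisfies
\begin{equation}\label{sup}
\|u\|_{C^1}\le C(1+E)^n\|u\|_{L^2(M)} .
\end{equation}
In particular $\sum_{E_j\le E}u_j(z)^2\le C(1+E)^{2n}$ for each $z$, so there are at most $Cv(1+E)^{2n}$ such eigenvalues.

Fix $u=u_j$ with $E=E_j\ge\sigma$, and let $y(t)=\int\alpha(x)u(x,t)\,dx$. Then
\[
y''-my'+Ey=\psi,\qquad\psi(t)=-e^{2t}\int u\,\Delta_x\alpha\,dx .
\]
The roots $s_\pm$ of $s^2-ms+E$ have real part at least $2c$, where $c=\frac12\min(1,\rho,\sigma/m)$. Put $Y(t)=t\int_0^1e^{(\theta s_++(1-\theta)s_-)t}d\theta$. Then $|Y(t)|\le|t|e^{2ct}$ for $t\le0$, and
\[
y(t)=y(0)\big(e^{s_-t}-s_-Y(t)\big)+y'(0)Y(t)+\int_0^tY(t-t')\psi(t')\,dt' .
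\]
Together with \eqref{sup}, this gives $|y(t)|\le C(1+E)^{n+1}e^{ct}$ for $t\le0$. Hence
\[
\Big|\int Fu\,dv\Big|\le C(1+E)^{n+1}\ell^{m-c}.
\]
For any $N$, the function $\Delta^NF$ is a finite sum of terms $e^{2it_0}\alpha_i(x)\beta_i(t-t_0)$, $0\le i\le N$, to which the same estimate applies. Integrating by parts therefore improves the last bound by a factor $C_NE^{-N}$.

Taking $N$ large, we see that the last sum in \eqref{pretrace} is at most $Cv\,\ell^{m-c}$ in absolute value. Since $V$ is comparable to $\ell^m$, this is less than $\delta V/(2v)$ when $\ell^c\ge Cv^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta$ and $\eps$ be given by Proposition \ref{geom}, and let $\ell$ be given by Lemma \ref{equi}. Then $\log\ell\le C_4\log(3+v)$, where $v=\vol M$ and $C_4$ depends only on $n,T,\sigma,\eta$. The orbit $\La$ is $r$-separated, where $r$ is the systole. Since $\rho\ge1/2$, condition \eqref{hyp} gives
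\[
(\log\ell)^4e^{-\rho r}\le C_4^4\,e^{-C_0/2}.
\]
Moreover, $v$ is at least the volume of a ball of radius $C_0/2$. So $(\log\ell)^4/v$ also tends to zero as $C_0\to\infty$. Hence \eqref{small} holds if $C_0$ is large enough.
\end{proof}

\begin{rem}\label{every}
Let $\La$ be an orbit of an arbitrary torsion free cocompact lattice $\Gamma$. Then $\La$ is a stable sampling set for every Borel set $\W\subseteq[0,T]$ with $\mu(\W)\le c(\Gamma,T)$. Indeed, the proof of Lemma \ref{equi} applies with constants depending on $\Gamma$. So Lemma \ref{far} provides a fixed $L$ such that $\|R_\La\Pi_Lf\|\ge\sqrt D(\|\Pi_Lf\|_2-\frac12\|f\|_2)$ on $PW_{[0,T]}$. For this $L$, both $\|Q_LP_\W\|$ and $\|R_\La Q_LP_\W\|$ are $O(\sqrt{\mu(\W)})$, by Lemma \ref{functional} and by \eqref{decay} with $L$ in place of $L_0$.
\end{rem}

\section{Universal stable sampling and interpolation}\label{universal}

We return to a general commutative space. The plan is to treat one spectrum at a time by a small \emph{periodic} displacement, and then to iterate. Periodicity is what allows us to count dimensions when the group is not amenable.

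\subsection{Selection of points}

Let $I$ be a periodic set, possibly with repetitions, divided into finite \textbf{blocks} in a $\Gamma$-invariant way. A \textbf{transversal} is a subset $\cT\subseteq I$ with exactly one element in each block. We write $H_\cT$ for the compression of a matrix $H$ to $\ell^2(\cT)$. The following result is proved in Appendix \ref{app}.

\begin{pro}\label{pMSS}
Let $H\ge0$ be almost local on $\ell^2(I)$, and let $p:I\to(0,1]$ be a $\Gamma$-invariant function with sum one on each block. Suppose that $\|p^{1/2}Hp^{1/2}\|\le\alpha$, and that $\sum_{i\in J}p(i)H(i,i)\le\beta$ for each block $J$. Then, for each $\zeta>0$, there is a transversal $\cT$, invariant under some period, such that
\[
\|H_\cT\|\le(\sqrt\alpha+\sqrt\beta)^2+\zeta .
\]
\end{pro}

The next lemma provides the candidates among which we select. Its proof is a variant of the good cells argument of Kovrijkine \cite{Kov}.

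\begin{lem}\label{thick}
Given a period $\Gamma$, a spectrum $\W$ and an open ball in $X$, there is a finite subset $Z$ of the ball such that $\Gamma Z$ is a stable sampling set for $PW_\W$.
\end{lem}

\begin{proof}
Take bounded connected open sets $F$ and $F'$ such that $F$ contains the ball, $\overline F\subset F'$ and $\Gamma F=X$. For $f\in PW_\W$, the function $u(\cdot,s)=\cosh(s\sqrt{-\Delta})f$ is harmonic on $X\times\R$, and its norm in $L^2(X\times(-1,1))$ is at most $C\|f\|_2$. Call $\gamma\in\Gamma$ good if
\[
\|u\|_{L^2(\gamma F'\times(-1,1))}\le C'\|f\|_{L^2(\gamma F)} .
\]
The sets $\gamma F'$ have bounded overlap. So, for a large $C'$ independent of $f$, the sum of $\|f\|_{L^2(\gamma F)}^2$ over the good $\gamma$ is at least $\frac12\|f\|_2^2$.

The harmonic functions $u$ on $F'\times(-1,1)$ with $\|u\|_{L^2}\le C'$ and $\|u(\cdot,0)\|_{L^2(F)}=1$ form a compact family for locally uniform convergence. They are real analytic, so $u(\cdot,0)$ cannot vanish identically on the ball. By compactness there are a finite subset $Z$ of the ball and $c>0$ such that $\sum_{z\in Z}|u(z,0)|^2\ge c$ for the whole family. Thus $\sum_{z\in\gamma Z}|f(z)|^2\ge c\|f\|_{L^2(\gamma F)}^2$ for each good $\gamma$, and it only remains to add these inequalities.
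\end{proof}

We now describe a construction that will be used twice. Its data are:
\begin{itemize}
\item a periodic set $\Xi$, consisting of $q$ orbits $\Gamma\xi_1,\dots,\Gamma\xi_q$;
\item a number $\eps>0$ such that the balls of radius $\eps$ centered at the points of $\Xi$ are disjoint;
\item a function $b\ge0$ in $C_c(\Sigma)$ and an almost local projection $Q$ on $L^2(X)$, with $bQ\ne0$.
\end{itemize}
By Lemma \ref{thick}, choose for each $i$ a stable sampling set $Z_i$ for $PW_{\supp b}$, formed by the orbits of finitely many points of the ball around $\xi_i$. Let $Z=\bigcup Z_i$. The blocks of $Z$ are its intersections $J_\xi$ with the balls centered at the points $\xi\in\Xi$. A periodic transversal is then a periodic $\eps$-displacement of $\Xi$.

Put $B_i=R_{Z_i}bQ$. There are constants $c_1,c_2>0$ such that
\begin{equation}\label{comp}
c_1\,Qb^2Q\le B_i^*B_i\le c_2\,Qb^2Q,\qquad1\le i\le q .
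\end{equation}
Let $\mathcal W=[c_1/c_2,1]^q$. Given $w\in\mathcal W$, and an almost local $S\ge0$ such that $S+Qb^2Q$ is invertible, define
\[
B_w=(\sqrt{w_i}\,B_i)_{i=1}^q:L^2(X)\to\ell^2(Z),\qquad M_w=(S+B_w^*B_w)^{-1},\qquad H_w=B_wM_wB_w^* .
\]
The matrix $H_w$ is an almost local positive contraction. The weights are used to spread its trace evenly, as in the scalings of Barthe \cite{Barthe} and Forster \cite{Forster}.

\begin{lem}\label{balance}
There is $w\in\mathcal W$ such that $\sum_{z\in J_\xi}H_w(z,z)=\tau(H_w)/q$ for every $\xi\in\Xi$.
\end{lem}

\begin{proof}
For $\xi=\xi_i$ the sum equals $w_ih_i(w)$, where
\[
h_i(w)=\tau(B_iM_wB_i^*)=\tau\big(M_w^{1/2}B_i^*B_iM_w^{1/2}\big).
\]
The functions $h_i$ are positive and continuous, and $h_j/h_i\ge c_1/c_2$ by \eqref{comp}. So $w\mapsto(\min_jh_j(w)/h_i(w))_{i}$ maps $\mathcal W$ continuously into itself. By Brouwer's theorem it has a fixed point, and there all the products $w_ih_i(w)$ are equal.
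\end{proof}

\subsection{Periodic sets and a single spectrum}

We begin with interpolation. The selection in two rounds follows an idea of Bownik and Londner \cite{BL}.

\begin{pro}\label{interp}
Let $\La$ be periodic, and let $U\subseteq\Sigma$ be open and relatively compact, with $\mu(U)>\cD(\La)$. Then there are arbitrarily small periodic displacements of $\La$ which are stable interpolation sets for $PW_U$.
\end{pro}

\begin{proof}
Choose $b\ge0$ in $C_c(\Sigma)$ with $\{b>0\}=U$, so that the range of $b$ is dense in $PW_U$. It is enough to find a displacement $\La'$ for which $R_{\La'}b$ is onto. Let $\eps$ be smaller than half the separation of $\La$, and put $\Theta=20000$. Choose a period $\Gamma_1$ of $\La$ such that
\[
(\mu(U)-\cD(\La))\,v_{\Gamma_1}>\Theta .
\]
We displace the $\Gamma_1$-orbits of $\La$ one after the other. Suppose that some of them (possibly none) have been displaced to a periodic set $\La_0$ for which $A=R_{\La_0}b$ is onto. Let $\Xi$ be the next orbit, and let $\Gamma\subseteq\Gamma_1$ be a period of $\La_0$. Then $\Xi$ consists of $q=[\Gamma_1:\Gamma]$ orbits of $\Gamma$.

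We use the construction above with $Q=I-A^*(AA^*)^{-1}A$, the projection onto $\ker A$, and with $S=\theta I$, $\theta>0$. By \eqref{comp}, the closure of $\ran B_w^*$ is the closure of $\ran(Qb)$. This is $PW_U\ominus\ran A^*$, whose dimension is
\[
(\mu(U)-\cD(\La_0))\,v_\Gamma>\Theta q .
\]
As $\theta\downarrow0$, the matrix $H_w$ increases to the projection onto the closure of $\ran B_w$, so $\tau(H_w)$ increases to this dimension. Since $\mathcal W$ is compact, there is $\theta$ such that $\tau(H_w)>\Theta q$ for all $w\in\mathcal W$. Take $w$ as in Lemma \ref{balance} and write $H=H_w$. The trace of $H$ on each block is the same number $h>\Theta$.

Discard the points with $H(z,z)=0$. On two copies of $Z$, with blocks $J_\xi\times\{1\}$ and $J_\xi\times\{2\}$, define
\[
H'\big((z,i),(z',i')\big)=\frac{H(z,z')}{\sqrt{H(z,z)H(z',z')}},\qquad p(z,i)=\frac{H(z,z)}h .
\]
The hypotheses of Proposition \ref{pMSS} hold with $\alpha=2/\Theta$ and $\beta=1$. We obtain a periodic transversal $\cT$ with $\|H'_\cT\|\le1.03$. It has two elements for each $\xi\in\Xi$, and we take these pairs as new blocks.

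The matrix $H''=1.03\,I-H'_\cT$ is positive, has norm at most $1.03$, and its diagonal entries equal $0.03$. Apply Proposition \ref{pMSS} to $2H''$, with $p=1/2$, $\alpha=1.03$ and $\beta=0.06$. Since $(\sqrt{1.03}+\sqrt{0.06})^2<1.6$, we obtain a periodic transversal $\cT'$ with $H''_{\cT'}\le0.8\,I$, that is, $H'_{\cT'}\ge0.23\,I$.

The points of $\cT'$ form a periodic $\eps$-displacement $\Xi'$ of $\Xi$. The diagonal of $H$ takes finitely many values, so $H_{\Xi'}$ is invertible. As $H\le\theta^{-1}B_wB_w^*$, the operator $R_{\Xi'}bQ$ is onto. In other words, $R_{\Xi'}b$ maps $\ker A$ onto $\ell^2(\Xi')$. Since $A$ is onto, so is $R_{\La_0\cup\Xi'}b$. This completes the inductive step.
\end{proof}

For sampling we first use most of the points to interpolate. The functions that vanish on these points form a space of small dimension, and the remaining points are chosen to detect them. The repeated halving below comes from Nitzan, Olevskii and Ulanovskii \cite{NOU}; see also \cite{Bownik}.

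\begin{pro}\label{samp}
Let $\La$ be periodic, and let $\W\subseteq\Sigma$ be compact, with $\mu(\W)<\cD(\La)$. Then there are arbitrarily small periodic displacements of $\La$ which are stable sampling sets for $PW_\W$.
\end{pro}

\begin{proof}
We may assume that $\W$ is not empty. Take a continuous function $0\le a_0\le1$, equal to $1$ on $\W$, with compact support of measure less than $\cD(\La)$. Choose $s\in(0,1)$ with $\mu\{a_0=s\}=0$, and put $U=\{a_0>s\}$ and $a=\min(1,a_0/s)$. Then $\W\subseteq U$ and $\ker(I-a)=PW_U$. Take $b\ge0$ in $C_c(\Sigma)$ equal to $1$ on $\supp a$.

Let $\delta=1/1600$, and choose a period $\Gamma_1$ of $\La$ such that $(\cD(\La)-\mu(U))v_{\Gamma_1}>1/\delta$. Set aside $\lceil\mu(U)v_{\Gamma_1}\rceil-1$ of the $\Gamma_1$-orbits of $\La$. The others, which are more than $1/\delta$ in number, form a set $\Xi$. By Proposition \ref{interp}, the orbits set aside can be slightly displaced to a periodic stable interpolation set $\La_0$ for $PW_U$.

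Let $\Gamma\subseteq\Gamma_1$ be a period of $\La_0$, and let $q$ be the number of $\Gamma$-orbits in $\Xi$. The almost local operator
\[
S_0=(I-a)+(R_{\La_0}b)^*R_{\La_0}b
\]
has kernel $N=\{f\in PW_U:\ f|_{\La_0}=0\}$, and
\[
\dim_\Gamma N=(\mu(U)-\cD(\La_0))\,v_\Gamma\le[\Gamma_1:\Gamma]<\delta q .
\]
We use the construction preceding Lemma \ref{balance}, with a small $\eps$, $Q=I$ and $S=\theta^{-1}S_0$. The operator $S+b^2$ is invertible because $b=1$ on $\supp a$. As $\theta\downarrow0$, the operator $M_w$ decreases, and $M_wS_0M_w\le\theta M_w$. So its strong limit has range in $N$. Hence $H_w$ decreases to a positive contraction with range in the closure of $B_wN$, whose trace is at most $\dim_\Gamma N$. By compactness there is $\theta$ such that $\tau(H_w)<\delta q$ for all $w\in\mathcal W$. Take $w$ as in Lemma \ref{balance}. Then $H_w$ has trace less than $\delta$ on every block.

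Let $k=2^\nu$ be at least the size of each block. Replace the row of $B_w$ indexed by $z$ with $n_z$ copies of that row divided by $\sqrt{n_z}$, where $n_z=\lfloor kH_w(z,z)/\delta\rfloor+1$. Each block now has at most $2k$ rows. By increasing some of the $n_z$ periodically, we may assume that it has exactly $2k$. The resulting operator $Y_0$ satisfies $Y_0^*Y_0=B_w^*B_w$. If $A_0=S+Y_0^*Y_0$, the diagonal entries of $Y_0A_0^{-1}Y_0^*$ are at most $\beta_0=\delta/k$.

We now halve the blocks $\nu+1$ times. Suppose that $Y_j$ consists of $2^{\nu+1-j}$ rows from each block, chosen periodically, with $j\le\nu$. Suppose also that $A_j=S+Y_j^*Y_j$ is invertible, and that the diagonal entries of $Y_jA_j^{-1}Y_j^*$ are at most $\beta_j\le2^{j+1}\beta_0$. Group the rows of each block periodically into pairs. Apply Proposition \ref{pMSS} to $2Y_jA_j^{-1}Y_j^*$, with the pairs as blocks, $p=1/2$, $\alpha=1$ and $\beta=2\beta_j$. Since $(1+\sqrt{2\beta_j})^2<1+4\sqrt{\beta_j}$, we obtain one row from each pair, chosen periodically, such that the operator $Y$ formed by these rows satisfies
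\[
Y^*Y\le\tfrac12\big(1+4\sqrt{\beta_j}\big)A_j .
\]
Let $Y_{j+1}$ consist of the other rows. Then $A_{j+1}\ge\frac12(1-4\sqrt{\beta_j})A_j$, and we can take $\beta_{j+1}=2\beta_j/(1-4\sqrt{\beta_j})$. The bound $\beta_{j+1}\le2^{j+2}\beta_0$ persists because
\[
\prod_{i\le j}\big(1-4\sqrt{\beta_i}\big)\ge1-4\sum_{i\le\nu}\sqrt{2^{i+1}\beta_0}\ge1-20\sqrt\delta=\tfrac12 .
\]

At the end there is one row in each block. It is a multiple, by a factor at most one, of the functional $f\mapsto(bf)(z)$ for a point $z$ of the block. These points form a periodic $\eps$-displacement $\Xi'$ of $\Xi$. The operator $A_{\nu+1}$ is bounded below by some $c>0$. If $f\in PW_\W$, then $af=bf=f$, and therefore
\[
c\|f\|_2^2\le\langle A_{\nu+1}f,f\rangle\le\theta^{-1}\|R_{\La_0}f\|^2+\|R_{\Xi'}f\|^2 .
\]
So $\La_0\cup\Xi'$ is a stable sampling set for $PW_\W$.
\end{proof}

\subsection{Beurling type theorem for commutative spaces}

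\begin{proof}[Proof of Theorem \ref{exist}]
Let $\mathcal U$ be a countable base of $\Sigma$, consisting of relatively compact open sets and closed under finite unions. If $\mu(\overline\W)<D$, there is $U\in\mathcal U$ with $\overline\W\subseteq U$ and $\mu(\overline U)<D$. If $\mu(\operatorname{Int}\W)>D$, there is $U\in\mathcal U$ with $U\subseteq\W$ and $\mu(U)>D$. Enumerate as $U_1,U_2,\dots$ the members of $\mathcal U$ which satisfy $\mu(\overline U)<D$ or $\mu(U)>D$. It is enough to obtain sampling for $PW_{\overline{U_j}}$ in the first case, and interpolation for $PW_{U_j}$ in the second.

Start with periodic sets $\La_0^-\subseteq\La_0^+$ such that $\cD(\La_0^-)\le D\le\cD(\La_0^+)$. Suppose that a pair $\La_{j-1}^-\subseteq\La_{j-1}^+$ with the same property has been defined. Using a period of large covolume, we add orbits of $\La_{j-1}^+$ to the smaller set, and remove from the larger set orbits that are not in the smaller one. This gives a nested pair whose densities are as close to $D$ as we wish, still on either side of $D$. We take them within $1/j$ of $D$, and so close to $D$ that one of the following applies.
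\begin{itemize}
\item If $\mu(\overline{U_j})<D$, we displace the smaller set by Proposition \ref{samp}, so that it becomes a stable sampling set for $PW_{\overline{U_j}}$.
\item If $\mu(U_j)>D$, we displace the larger set by Proposition \ref{interp}, so that it becomes a stable interpolation set for $PW_{U_j}$.
\end{itemize}
Points that belong to both sets are moved in both, and all other points are left fixed. Call the resulting periodic pair $\La_j^-\subseteq\La_j^+$.

The size $\eps_j$ of the $j$-th displacement can be made arbitrarily small. We require $\sum_j\eps_j$ to be less than a quarter of the separation of $\La_0^+$. We also require that the property obtained at step $j$ survive every displacement of size $\sum_{i>j}\eps_i$, which is possible by Lemma \ref{stab}.

Let $\La$ consist of the limit positions of the points which belong to $\La_j^-$ for some $j$. It is uniformly discrete. For each $j$, it is a displacement, of size at most $\sum_{i>j}\eps_i$, of a set lying between $\La_j^-$ and $\La_j^+$. Hence it is limit periodic of density $D$. Sampling passes to uniformly discrete supersets and interpolation passes to subsets, so $\La$ has the property obtained at every step. For the last assertion of the theorem, take $\La_0^-=\La_0^+$ to be the given periodic set.
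\end{proof}

\begin{proof}[Proof of Corollary \ref{both}]
Apply Theorem \ref{main} to a congruence lattice, with a parameter much smaller than $\eta$. For the two classes of spectra in the statement, the lower bounds in \eqref{S} and \eqref{I} are then at least $c(\eta)\sqrt D$, with $c(\eta)>0$. By Theorem \ref{exist}, the orbit has arbitrarily small displacements satisfying (i) and (ii). By Lemma \ref{stab}, a small enough displacement changes $R_\La P_{[0,T]}$ by less than $c(\eta)\sqrt D/2$ in norm. So both lower bounds remain valid, with half the constant, for all these spectra at once.
\end{proof}

\appendix

\section{A periodic Marcus--Spielman--Srivastava theorem}\label{app}

We use the following result.

\begin{teo}[{\cite[Theorem 1.4]{MSS}}]\label{MSS}
Let $v_1,\dots,v_N$ be independent random vectors in $\mathbb C^d$, each taking finitely many values. Suppose that $\sum\mathbb E\,v_iv_i^*\le\alpha I$ and that $\mathbb E\|v_i\|^2\le\beta$ for all $i$. Then $\|\sum v_iv_i^*\|\le(\sqrt\alpha+\sqrt\beta)^2$ with positive probability.
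\end{teo}

In \cite{MSS} the sum of the expectations is equal to $I$. The form above follows by scaling and by adding short deterministic vectors. We apply it on finite quotients of $\Gamma$, and come back to $\Gamma$ by means of operator norm localization (see \cite{Sako}).

\begin{proof}[Proof of Proposition \ref{pMSS}]
Since $\Gamma$ is torsion free, it acts freely on the set of blocks. So we can write $I=\Gamma\times F$, with $F$ finite and with each block contained in some $\{\gamma\}\times F$. Replace $H$ by $Y^*Y$, where $Y$ is local and close to $H^{1/2}$. This changes $\alpha$, $\beta$ and the norms $\|H_\cT\|$ arbitrarily little. Thus we may assume that $H=Y^*Y$, and that $H((\gamma,i),(\gamma',i'))=0$ unless $\gamma^{-1}\gamma'$ lies in a finite set $E$.

\emph{Localization.} By property A, for each $\zeta'>0$ there are a finite set $E'\subset\Gamma$ and unit vectors $e_\gamma\in\ell^2(\Gamma)$, supported in $\gamma E'$, such that $|1-\langle e_\gamma,e_{\gamma'}\rangle|<\zeta'$ whenever $\gamma^{-1}\gamma'\in E$. For $x\in\ell^2(I)$ and $g\in\Gamma$, put $x^g(\gamma,i)=e_\gamma(g)\,x(\gamma,i)$. Then $\sum_g\|x^g\|^2=\|x\|^2$, and by Schur's test
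\[
\Big|\sum_g\langle Hx^g,x^g\rangle-\langle Hx,x\rangle\Big|\le C_H\,\zeta'\|x\|^2 .
\]
Fix $\zeta'$ with $C_H\zeta'\le\zeta/2$. For every $\cT\subseteq I$ we conclude that
\begin{equation}\label{onl}
\|H_\cT\|\le\frac\zeta2+\sup_{g\in\Gamma}\big\|H_{\cT\cap(gE'^{-1}\times F)}\big\| .
\end{equation}

\emph{Finite quotients.} Let $\Gamma_j$ be a decreasing sequence of normal subgroups of finite index in $\Gamma$, with trivial intersection. The matrix $H=Y^*Y$ descends to a positive matrix $H_j$ on $(\Gamma/\Gamma_j)\times F$. These matrices have uniformly bounded norms and commute with $\Gamma$. Put
\[
N_j=p^{-1/2}\big(p^{1/2}H_jp^{1/2}-\alpha\big)_+\,p^{-1/2},\qquad K_j=H_j-N_j .
\]
Then $N_j\ge0$, $K_j\ge0$ and $\|p^{1/2}K_jp^{1/2}\|\le\alpha$.

For a fixed polynomial $P$ and large $j$, the matrices $P(p^{1/2}H_jp^{1/2})$ and $P(p^{1/2}Hp^{1/2})$ have the same diagonal entries. The function $(s-\alpha)_+$ vanishes on the spectrum of $p^{1/2}Hp^{1/2}$. Approximating it uniformly by polynomials, we see that the largest diagonal entry $\omega_j$ of $N_j$ tends to zero. Also, for large $j$, the diagonal of $K_j$ is bounded by that of $H$.

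For each block of the quotient, consider the random vector which equals the $i$-th column of $K_j^{1/2}$ with probability $p(i)$, where $i$ runs over the block. Theorem \ref{MSS} gives a transversal of the quotient on which the compression of $K_j$ has norm at most $(\sqrt\alpha+\sqrt\beta)^2$. Let $\cT$ be its preimage in $I$. It is a $\Gamma_j$-invariant transversal.

For large $j$, independently of $g$, the set $gE'^{-1}\times F$ injects into the quotient, and $H$ and $H_j$ have the same entries on it. The compression of $N_j$ to this set has norm at most its trace, which is at most $|E'||F|\,\omega_j$. So \eqref{onl} gives
\[
\|H_\cT\|\le\frac\zeta2+(\sqrt\alpha+\sqrt\beta)^2+|E'||F|\,\omega_j,
\]
and the proposition follows by taking $j$ large.
\end{proof}

\end{document}
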